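# Quantum Secret Reconstruction with Shares That Survive Attacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Gao and Lin proposed reusing one set of short classical shares to reconstruct many quantum secrets with information-theoretic security. We show that their protocol exposes the shares to the combiner after logarithmically many uses, and we construct a protocol that has the intended property. It works for any threshold, uses no private or authenticated channel, and withstands an unbounded adversary who controls the network and any set of shareholders. Fixed shares of $O(\log(nm/\varepsilon))$ bits serve $n$ shareholders for $m$ secrets with error $\varepsilon$, even if every session is attacked. Earlier unconditionally secure methods, including quantum key distribution and key recycling, spend key on every failed session and need $\Omega(m)$ bits. The main tool is a password test based on the quantum Zeno effect. Its price is $O(nm/\varepsilon)$ rounds per session, and we prove that stateless authentication with such short keys requires polynomially many rounds. A variant has exponentially small error and takes constantly many rounds until it is attacked. The construction also protects quantum key distribution against exhaustion of its authentication key.

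## I. Introduction

Secret sharing goes back to Blakley and Shamir [1], and its quantum versions to Hillery, Bužek and Berthiaume and to Cleve, Gottesman and Lo [2]. A dealer distributes shares, and a large enough group of shareholders later lets a combiner recover a secret. Since distributing shares securely is expensive, one would like to do it only once. Ma, Gao and Lin [3] therefore asked for a reconstruction process that keeps the classical shares hidden, so that they can serve for further quantum secrets. They proposed a protocol based on cluster states. As we show in Sec. V, a dishonest combiner in that protocol learns an $\ell$-bit share in $O(\ell)$ sessions.

The natural repair is to use the shares only for authentication, and to create fresh keys by quantum key distribution (QKD) with Wegman–Carter tags [4], or by key recycling [5,6]. This works while sessions succeed. However, each failed session uses up key, and a combiner who sits on the network can make sessions fail at will. Surviving $m$ such attacks takes $\Omega(m)$ bits of key.

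This exhaustion problem is well known. Damgård, Fehr, Salvail and Schaffner [7] solved it for adversaries with bounded quantum memory, and Price, Rarity and Erven [8] addressed it with a block cipher. Recent work lowers the key spent per session [9]. Qian and Zhandry [10] asked for a better information-theoretic approach, and proved that none exists over classical channels, even with entangled keys. We know of no earlier protocol, proved secure against unbounded adversaries, whose key is sublinear in the number of attacks.

In this paper we give such a protocol and build secret reconstruction on it. The dealer and a shareholder first derive one-time passwords from their share and from measurements on entangled pairs. If their data agree, monogamy of entanglement keeps the data secret, and the passwords reveal nothing about the share. If their data differ, the two parties hold independent passwords. The dealer then presents hers in $N$ weak steps, and the Zeno effect limits the probability of disclosure to $O(1/N)$.

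Several ingredients are borrowed. The weak interrogation is that of Elitzur and Vaidman and of Kwiat et al. [11]. It has been used in counterfactual cryptography [12], in query complexity and in attacks on quantum money [13]. Hiding a hash key by hashing an unpredictable measurement outcome is the idea of Fehr and Salvail [5]. Encrypting a quantum secret and sharing only the classical key is also known [14]. What is new is the protection of the key in *failed* sessions, together with its security proof and a lower bound on the interaction it needs.

Section II collects the tools, and Sec. III describes the protocol. Section IV treats correctness, security and efficiency. Section V proves limits on share reuse, Sec. VI gives applications, and Sec. VII concludes.

## II. Preliminary

We write $D$ for the trace distance and $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ for the fidelity. The rotation $R_Y(\vartheta)$ takes $|0\rangle$ to $\cos\frac\vartheta2|0\rangle+\sin\frac\vartheta2|1\rangle$. Measuring $\nu$ qubits in basis $\theta\in\{0,1\}^\nu$ means measuring qubit $j$ in the $Z$ basis if $\theta_j=0$ and in the $X$ basis otherwise. We use four published results.

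**(F1) Monogamy [15].** A referee holds $\nu$ qubits of an arbitrary tripartite state, measures them in a uniformly random basis $\theta$, and announces $\theta$. The other two parties do not communicate. They both guess the outcome with probability at most $\cos^{2\nu}(\pi/8)\le 2^{-\nu/5}$.

**(F2) Leftover hashing [16].** Suppose that a classical $X$ can be guessed from a quantum system $E$ with probability at most $g$. Let $H$ be a pairwise independent random function with $d$-bit values, independent of $XE$. Then the state of $(H(X),H,E)$ is within distance $\frac12\sqrt{2^dg}$ of the state in which $H(X)$ is replaced by an independent uniform string.

**(F3) Quantum authentication [17,6].** A uniform one-time key of $O(d+\lambda)$ bits allows $d$ qubits to be sent over an insecure channel. In any environment, the result is within $2^{-\lambda}$ of an ideal channel. The ideal channel reveals nothing about the message, and either delivers the message that was sent or rejects.

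**(F4) Discrimination [18].** States $\rho_i$ with prior probabilities $\pi_i$ can be identified with error at most $\sum_{i\ne j}F(\pi_i\rho_i,\pi_j\rho_j)$.

We also use the basic estimate of the hybrid method [19]. If two isometries satisfy $U(I-\Pi)=V(I-\Pi)$ for a projector $\Pi$, then

$$D(U\rho U^\dagger,V\rho V^\dagger)\le 2\sqrt{\operatorname{Tr}\Pi\rho}. \tag{1}$$

Indeed, a purification $|\psi\rangle$ of $\rho$ satisfies $\|(U-V)|\psi\rangle\|\le2\|\Pi|\psi\rangle\|$.

## III. Protocol

The dealer is Alice, the shareholders are Bob$_1,\dots,$Bob$_n$, and the threshold is $t$. In each of at most $m$ sessions, Alice has a secret qubit and names one shareholder, called Charlie, as the combiner. The qubit may be entangled with other systems.

Fix a security parameter $\lambda$ with $n,m<2^\lambda$, and an integer $L\ge1$. Let $k=O(\lambda)$ be the key length that (F3) needs for $6\lambda+1$ qubits. Put

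$$\nu=5(5\lambda+k),\qquad w=\lambda+2\nu .$$

The share of Bob$_i$ is an independent, uniformly random polynomial $f_i$ of degree at most $L$ over $\mathbb F_{2^w}$. Alice keeps a copy of each share. A share has $(L+1)w=O(L\lambda)$ bits and never changes. Its values at any $L+1$ distinct points are independent and uniform.

Also fix positive integers $N_1,\dots,N_m$, and put

$$N=\max_a N_a,\qquad \mu=\frac{\pi^2}{4}\sum_{a=1}^m\frac1{N_a}. \tag{2}$$

### A. Protocol process

Steps S$_1$–S$_4$ form a *handshake*, which Alice runs with each Bob separately. We omit the index $i$. Alice uses $N_a$ rounds if she has rejected $a-1$ earlier handshakes with this Bob. If all $N_a$ are equal, the handshake needs no memory of earlier sessions.

**(S$_1$)** Bob prepares $\nu$ pairs $(|00\rangle+|11\rangle)/\sqrt2$ and sends one qubit of each. Alice stores the $\nu$ qubits that arrive. She then draws a uniform nonce $r\in\{0,1\}^\lambda$ and sends it.

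**(S$_2$)** After receiving a nonce, Bob draws a uniform $\theta\in\{0,1\}^\nu$, measures his qubits in basis $\theta$, and sends $\theta$. Alice measures her qubits in the basis she receives. Each party forms a *label* $\tau=(r,\theta,x)\in\mathbb F_{2^w}$ from its own nonce, basis and outcome. It splits the first $3\lambda+k$ bits of $f(\tau)$ as

$$W=(p,q,c,\kappa),\qquad p,q,c\in\{0,1\}^\lambda,\quad\kappa\in\{0,1\}^k .$$

Let $\hat p$ and $\hat q$ be $p$ and $q$ with a leading $1$ attached.

**(S$_3$)** Alice prepares a control qubit $b$ in $|0\rangle$. The following round is repeated $N_a$ times.

1. Alice applies $R_Y(\pi/N_a)$ to $b$ and prepares a register $M$ of $\lambda+1$ qubits in $|\mathbf 0\rangle$. Controlled on $b$, she adds $\hat p$ to $M$ bitwise. She sends $M$.
2. Bob applies the unitary that exchanges $|\hat p\rangle$ and $|\hat q\rangle$ and fixes all other basis states. He returns $M$. He answers at most $N$ such queries per handshake.
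3. Alice makes the two-outcome measurement $\{P_0+P_1,\,I-P_0-P_1\}$, where
$$P_0=|0\rangle\langle0|_b\otimes|\mathbf0\rangle\langle\mathbf0|_M,\qquad P_1=|1\rangle\langle1|_b\otimes|\hat q\rangle\langle\hat q|_M .$$
On the second outcome she rejects and discards $b$ and $M$. On the first she adds $\hat q$ to $M$ controlled on $b$, which resets $M$, and discards $M$.

**(S$_4$)** Alice measures $b$. If she finds $0$, she rejects. If she finds $1$, she accepts and sends $c$. Bob accepts if the string he receives equals his own $c$, and rejects otherwise. A party that accepts outputs its session key $\kappa$.

**(S$_5$)** Alice draws $u\in\{0,1\}^2$ and encrypts her secret with $X^{u_1}Z^{u_2}$. Regarding $u$ as an element of $\mathbb F_{2^\lambda}$, she draws $z_0,z_1\in\mathbb F_{2^\lambda}$ and sets $y=z_0+z_1u$. She splits $(u,y)$ into *pieces* $v_1,\dots,v_n$ by Shamir's scheme with threshold $t$.

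**(S$_6$)** For each handshake she accepted, Alice sends that Bob one packet, using (F3) with the key $\kappa$. The packet contains the session number, Charlie's name and $v_i$. Charlie's packet also contains $(z_0,z_1)$ and the encrypted qubit.

**(S$_7$)** A shareholder other than Charlie who has received his packet and consents to the reconstruction sends his piece to Charlie in the clear. If Charlie also consents, he interpolates a pair $(u',y')$ from his own piece and $t-1$ received pieces. If $u'\in\{0,1\}^2$ and $y'=z_0+z_1u'$, he decrypts with $u'$ and outputs the qubit. Otherwise he rejects. He makes one attempt.

### B. A simple example

Take $N_a=3$. With the true Bob, the control qubit is

$$\tfrac{\sqrt3}{2}|0\rangle+\tfrac12|1\rangle,\qquad \tfrac12|0\rangle+\tfrac{\sqrt3}{2}|1\rangle,\qquad |1\rangle$$

after the three rounds, so Alice accepts.

Now replace Bob by an impostor who does not know $q$, and neglect the chance of guessing it. The branch $b=1$ cannot pass Alice's test, so each passed round resets $b$ to $|0\rangle$. The password $p$ leaves Alice with probability $1/4$ per round, and at most $1-(3/4)^3$ in total. With $N_a$ rounds the total is at most $\pi^2/(4N_a)$.

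An eavesdropper could instead relay all messages faithfully and read $p$ in the last round. Steps S$_1$ and S$_2$ make this harmless. The relay works only if the two labels are equal, and in that case she does not know the point at which $f$ was evaluated.

## IV. Performance analysis

### A. Correctness

In an undisturbed handshake the two labels are equal. In each round, Bob changes $|1\rangle_b|\hat p\rangle_M$ into $|1\rangle_b|\hat q\rangle_M$ and leaves $|0\rangle_b|\mathbf0\rangle_M$ alone. The test therefore passes with certainty, and the net effect of the round is $R_Y(\pi/N_a)$ on $b$. After $N_a$ rounds $b$ is $|1\rangle$, and both parties accept with the same key.

If $t$ shareholders including Charlie consent and their messages are undisturbed, Charlie obtains $u$ and recovers the secret exactly. This holds for all values of the shares, whatever happened in earlier sessions.

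### B. Security

The adversary, Eve, has unlimited computing power and quantum memory. Every message passes through her, and she may corrupt any fixed set of shareholders. Alice is honest.

We call one party's run of a handshake an *instance*. Eve starts instances, schedules their operations by classical instructions, and sees whether they accept. She may close an instance at any time, which counts as a rejection. There are at most $m$ instances on each side of each Alice–Bob link. Alice finishes one instance on a link before she starts the next, while Bob's instances may overlap arbitrarily.

#### 1. External attack

We first study one link whose two ends are honest. Here Eve stands for everything outside the handshakes of that link. In particular, she receives every session key that is output.

We add bookkeeping that has no observable effect. Suppose that Alice forms a label equal to that of a not yet matched instance of Bob, open or closed. The two instances are then *matched*. Both erase the label and store $W$ in its place. An unmatched instance keeps its label and evaluates $f$ whenever it needs part of $W$. A control qubit is measured before it is discarded.

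The *ideal process* differs from the real one in four ways.

- **(I1)** When two instances are matched, their common $W$ is drawn afresh and uniformly.
- **(I2)** An unmatched instance of Bob returns every query unchanged and rejects every confirmation string.
- **(I3)** An unmatched instance of Alice uses the test $\{P_0,I-P_0\}$. If its control is found to be $1$ on being discarded, we say that a *leak* occurs.
- **(I4)** The process halts publicly at the $L$th leak. It also halts if a newly drawn nonce or basis string equals one that an instance has drawn or received before.

In the ideal process only matched instances accept. Each matched pair has an independent uniform key $\kappa$, which is used for nothing except the output. This is what secure authenticated key exchange requires.

**Theorem 1.** *For every Eve, the final joint states of Eve and $f$ in the real and ideal processes are within distance*

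$$\varepsilon_0=\frac{\mu^L}{L!}+32\,mN\,2^{-\lambda/2}. \tag{3}$$

*Moreover, the real state is within $\varepsilon_0+\mu$ of a state in which $f$ is uniform and independent of Eve.*

*Proof.* We may assume that $m2^{-\lambda/2}\le1/32$, and that all instances are closed at the end.

*(a) What the ideal process reveals about $f$.* Consider a version of the ideal process in which an unmatched Alice measures $b$ immediately after each rotation. Nothing else acts on $b$ while she waits for the reply. By (I3), it is afterwards either projected onto $|0\rangle$ or measured. So at any time the two versions differ only by dephasing of the waiting control qubit, and there is at most one such qubit.

In the measured version, $f$ is read only when a control is found to be $1$. Only the block $p$ is read, and at a classical label. Let $\Lambda$ list these labels and blocks. By induction over the operations:

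> $(\ast)$ Given $\Lambda$, the polynomial $f$ is uniform among those consistent with $\Lambda$, and is independent of all other registers.

Before a halt, $\Lambda$ has at most $L$ entries. It has at most $L-1$ when no control is waiting.

Before a halt, Alice's instances have distinct nonces, and hence distinct labels. Also, the label of an unmatched Alice instance differs from that of every unmatched Bob instance. If an equal label of Bob had been formed first, the two would have been matched. If it had been formed later, his basis string would have repeated one that Alice had received.

*(b) The probability of a halt.* An unmatched Alice begins every round with $b=0$. Given the past, an instance with index $a$ therefore leaks with probability at most

$$N_a\sin^2\frac{\pi}{2N_a}\le\frac{\pi^2}{4N_a}.$$

It leaks at most once. Unmatched instances reject, so they have distinct indices $a$. A union bound over sets of $L$ indices shows that $L$ leaks occur with probability at most $\mu^L/L!$. Likewise, some leak occurs with probability at most $\mu$.

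Each new nonce or basis string has at most $2m$ predecessors to collide with. Collisions thus have total probability at most $4m^22^{-\lambda}$.

*(c) Reduction to single steps.* Divide the execution into steps, each consisting of an action of Eve and one operation of one instance. Count sending a query and testing the reply separately. An Alice instance has at most $2N+3$ operations and a Bob instance at most $N+3$, so there are at most $9mN$ steps.

Let $\mathcal R_h$ and $\mathcal I_h$ be the real and ideal channels of step $h$. They act on the same registers, and both leave a halted state unchanged. Let $\sigma_h$ be the ideal state after $h$ steps. By the triangle inequality and contractivity, the final distance is at most

$$\sum_h D\big(\mathcal R_h(\sigma_{h-1}),\mathcal I_h(\sigma_{h-1})\big). \tag{4}$$

We therefore need to compare the two channels only on ideal states. Rule (I4) contributes at most the total probability of a halt. The remaining differences concern disjoint classical branches of a step, and we bound them in turn.

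*(d) Unmatched instances.* Write the operations affected by (I2) and (I3) as isometries that record their outcomes, followed by common processing. The real and ideal isometries agree outside a projector $\Pi$, defined according to the type of operation:

- for Bob's answer, $\Pi$ is the event $M\in\{\hat p,\hat q\}$;
- for Bob's final check, $\Pi$ is the event that the received string is $c$;
- for Alice's test, $\Pi=P_1$.

Since $\Pi$ is diagonal in $b$, its weight can be computed in the measured version.

In the first two cases, Bob's label is not in $\Lambda$, and $|\Lambda|\le L$. By $(\ast)$ and $(L+1)$-wise independence, his $p$, $q$ and $c$ are uniform and independent of the incoming message. In the third case, $\Lambda$ and Alice's label together involve at most $L$ points, and $\Lambda$ fixes only $p$ blocks. So her $q$ is uniform and independent of $b$ and $M$.

Hence $\Pi$ has weight at most $2\cdot2^{-\lambda}$. By (1), these branches contribute at most $2\sqrt2\,2^{-\lambda/2}$ per step.

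*(e) Matching.* Consider the branches in which step $h$ matches Alice with some Bob instance $j$. No control is waiting at this moment, so $(\ast)$ holds for the actual ideal state, with $|\Lambda|\le L-1$. Let $X$ be the common measurement outcome. Let $E$ comprise all registers except $f$ and the two copies of $X$.

We claim that, for any measurement on $E$,

$$\Pr[\text{a match occurs at step }h\text{ and }X\text{ is guessed}]\le m\,2^{-\nu/5}. \tag{5}$$

Fix $j$, and consider the moment at which instance $j$ has received its nonce and is about to draw $\theta$. By (I4), an Alice instance that draws this nonce later causes a halt. An Alice instance that has already formed its label cannot be matched later. So the only possible partner is an instance that has already stored its qubits, has sent this nonce, and is waiting for a basis.

Regard Bob's qubits as the referee's system in (F1) and Alice's stored qubits as the first player. Everything else, including $f$, is the second player. The basis $\theta$ is uniform and independent of this tripartite state.

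Until Alice measures, the rest of the ideal process touches neither her qubits nor Bob's outcome. Indeed, instance $j$ ignores its label by (I2), and no other Alice instance runs. A match means that Alice measures in basis $\theta$ and obtains Bob's outcome. A correct guess from $E$ then wins the monogamy game. Summing the bound of (F1) over $j$ proves (5).

Now condition on a match and on the classical data $\beta=(j,r,\theta,\Lambda)$. Let $\pi_\beta$ be the probability of this event, and let $g_\beta$ be the conditional probability of guessing $X$ from $E$. By (5), $\sum_\beta\pi_\beta g_\beta\le m2^{-\nu/5}$.

The measurement and the comparison of labels do not involve $f$. So, given $\beta$, the polynomial is independent of $XE$. The at most $L-1$ labels in $\Lambda$ have nonces different from $r$. Hence $x\mapsto f(r,\theta,x)$ is still pairwise independent. By (F2) and the Cauchy–Schwarz inequality, replacing $W$ by a uniform string costs at most

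$$\sum_\beta\frac{\pi_\beta}{2}\sqrt{2^{3\lambda+k}g_\beta}\le\frac12\sqrt{2^{3\lambda+k}\,m\,2^{-5\lambda-k}}\le\frac12\,2^{-\lambda/2}.$$

*(f) Total.* The sum (4) is at most

$$\frac{\mu^L}{L!}+4m^22^{-\lambda}+9mN\Big(2\sqrt2+\frac12\Big)2^{-\lambda/2}\le\varepsilon_0 .$$

Finally, the measured version of the ideal process never reads $f$ unless a leak occurs, which has probability at most $\mu$. This gives the last assertion. ∎

#### 2. Internal attack

We now allow corrupted shareholders, possibly including the combiner. We compare the protocol with a *trusted party*. In each session it receives Alice's qubit and the combiner's name. It collects consents, counting corrupted shareholders as consenting. Once $t$ shareholders have consented, it may release the qubit, unaltered and to the named combiner only. The adversary learns the names and consents, and can delay or block notifications and releases. She has no other access to the qubit.

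**Theorem 2.** *For every set of corrupted shareholders there is a simulator with the following property. No environment can distinguish $m$ sessions of the protocol from the trusted party and the simulator with advantage greater than*

$$\varepsilon_1=n\Big(\frac{\mu^L}{L!}+35\,mN\,2^{-\lambda/2}\Big). \tag{6}$$

*The environment may choose entangled secrets, combiners and consents adaptively.*

*Proof.* The shares are independent. We can therefore apply Theorem 1 to the honest links one at a time, treating everything else as Eve. This costs at most $n\varepsilon_0$.

Every accepted key on these links is now independent and uniform, and is used for at most one encoding and one decoding. By (F3), we replace the packets on these links by ideal channels at a cost of at most $nm2^{-\lambda}$.

The simulator draws the shares itself. It runs the ideal handshakes on honest links, including any halt, and Alice's real program on corrupted links. None of this depends on the secrets. Call a piece *exposed* if its holder is corrupted or has consented. It remains to simulate the contents of the packets in each session.

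*Honest combiner.* The encrypted qubit travels only through an ideal channel to an honest party. The simulator runs the session with a dummy qubit and orders a release when the simulated Charlie accepts. This is exact unless one of two events occurs.

The first is that Charlie accepts while fewer than $t$ pieces are exposed. In that case the exposed pieces, and hence $(u',y')$, are independent of $(z_0,z_1)$. This event has probability at most $2^{-\lambda}$.

The second is that he accepts with $u'\ne u$. This requires $y'-y=z_1(u'-u)$. Even given $(u,y)$ and all pieces, $z_1$ is uniform. So this event also has probability at most $2^{-\lambda}$.

*Corrupted combiner.* In place of the encrypted qubit, the simulator sends half of a maximally entangled pair. It draws $(z_0,z_1)$ honestly. While fewer than $t$ pieces are exposed, it supplies independent uniform pieces, which is their true distribution.

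When a $t$th piece is due, the simulator obtains the secret from the trusted party. It makes a Bell measurement on the secret and the retained half, and takes the outcome as $u$. It then completes the Shamir sharing of $(u,z_0+z_1u)$ consistently with the pieces already supplied.

By teleportation, $u$ is uniform and the transmitted half is the secret encrypted with $u$. The Bell measurement commutes with everything the adversary has done. If a $t$th piece is never due, the real encrypted qubit is maximally mixed and uncorrelated with the environment, as is the simulated one. So this simulation is exact.

The total error is at most $n\varepsilon_0+(n+2)m2^{-\lambda}\le\varepsilon_1$. ∎

#### 3. Summary of security analysis

Up to error $\varepsilon_1$, a secret reaches only its named combiner, and only with $t$ consents. An honest combiner never outputs a wrong state.

Theorem 1 also applies to each honest share within the full protocol. That share stays within $\varepsilon_0+\mu$ of being independent of Eve's view, even if she is given all secrets and all other shares. Eve can block a session, as she can in any protocol, but every later undisturbed session succeeds.

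### C. Efficiency

A handshake has $2N_a+O(1)$ messages of $O(\lambda)$ qubits each. Three choices of parameters are useful.

**(i) Shortest shares.** For a target error $\varepsilon$, take

$$L=1,\qquad N_a=N=\lceil10nm/\varepsilon\rceil,\qquad\lambda=\lceil2\log_2(70nmN/\varepsilon)\rceil .$$

Then $n\mu\le\varepsilon/4$, so $\varepsilon_1\le\varepsilon$ and $\varepsilon_0+\mu\le\varepsilon$. A share is two field elements, or $O(\log(nm/\varepsilon))$ bits. Both the secrets and the shares are protected.

**(ii) Few rounds until attacked.** Take $N_a=a^2$ and $L=\lambda\ge23$. Then $\mu\le\pi^4/24$ and $\mu^L/L!\le(e\mu/L)^L\le2^{-\lambda}$. Shares of $O(\lambda^2)$ bits support $m\le2^{\lambda/12}$ sessions with $\varepsilon_1\le36n2^{-\lambda/4}$. Step S$_3$ takes one round as long as no handshake on the link has failed.

**(iii) Any fixed number of rounds.** Take $N_a=N$ and $L=\lambda+\lceil2e\mu\rceil$. Then $\mu^L/L!\le2^{-\lambda}$, and shares have $O(\lambda^2+\lambda m/N)$ bits.

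In (ii) and (iii), a few values of $f$ may leak. Theorem 2 shows that the secrets remain protected.

Table I compares the methods when all $m$ sessions may be attacked. The QKD and identification schemes are listed as replacements for our handshake.

**Table I.** Comparison of methods.

| Method | Share length | Rounds per handshake | Security |
|---|---|---|---|
| Cluster-state protocol [3] | $\ell$ | No handshake | Share lost in $O(\ell)$ sessions |
| QKD or key recycling [4–6,9] | $\Omega(m)$ | $O(1)$ | Unconditional |
| Damgård et al. [7] | Short, reusable | $O(1)$ | Bounded quantum memory |
| Price et al. [8] | Short, reusable | $O(1)$ | Computational |
| Choice (i) | $O(\log(nm/\varepsilon))$ | $O(nm/\varepsilon)$ | Unconditional |
| Choice (ii) | $O(\lambda^2)$ | $O(a^2)$ after $a-1$ failures | Unconditional |

Unlike the dealer of [3], ours stores every share and interacts with the shareholders. The next section shows that interaction cannot be dropped.

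## V. Limits on share reuse

### A. Protocols without feedback to the dealer

In [3], a share is an element $\xi\in\mathbb Z_Q$ for an odd prime $Q$, and each session has a public random multiplier $s\ne0$. The shareholder sends $R_Z(\omega)|+\rangle$ for a private angle $\omega$. If the combiner reports the measurement result $0$, the shareholder announces $2\pi s\xi/Q-\omega$.

The combiner can thus obtain $R_Z(2\pi s\xi/Q)|+\rangle$. This is observed in [3], but is argued there to be harmless when $s$ changes. These are, however, the coset states of the dihedral hidden subgroup problem, which are known to determine $\xi$ [20].

Explicitly, for $\xi\ne\xi'$ the mean squared overlap is

$$\mathbb E_s\cos^2\frac{\pi s(\xi-\xi')}{Q}=\frac12-\frac1{2(Q-1)}<\frac12 .$$

After $m$ sessions with independent multipliers, the mean fidelity is at most $2^{-m/2}$. By (F4), an unbounded combiner finds $\xi$ with error at most $Q2^{-m/2}$. In addition, the encryption in [3] is a rotation about $X$, so he can distinguish the secrets $|+\rangle$ and $|-\rangle$ without any help.

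No exactly secure protocol with the same pattern of communication does better than the quantum one-time pad [21]. Suppose that all $n$ shares are needed, that the dealer receives nothing, and that the combiner sees everything she sends, denoted by $C$. Let the $m$ secrets be maximally entangled with a reference $S$. Let $K$ be one share and $K'$ the others. Privacy gives $I(S:CK')=0$, and correctness gives $I(S:CK'K)=2m$. Since $K$ is classical,

$$H(K)\ge I(S:K|CK')=2m .$$

### B. Share length and number of rounds

Consider any handshake with a uniform $\ell$-bit key and no other memory between sessions. Suppose first that honest sessions always succeed. By playing Bob with $m$ different keys, Eve is accepted with probability at least $\min(1,m2^{-\ell})$. An error of $\varepsilon<1$ therefore requires $\ell\ge\log_2(m/\varepsilon)$. So the key length in choice (i) is optimal for such handshakes up to a constant factor, whenever $n$ is polynomial in $m/\varepsilon$.

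The next theorem shows that such short keys force $m^{\Omega(1)}$ rounds. Its proof applies Uhlmann's theorem turn by turn, in the spirit of the impossibility proofs for two-party computation [22].

**Theorem 3.** *Suppose that the handshake has $J$ turns, and that Alice accepts an honest session with probability at least $0.9$ for every key. After $O(\ell^3J^8)$ sessions, Eve can make Alice accept, with probability at least $0.6$, a session in which Bob takes no part.*

*Proof.* Purify the protocol. For key $K$, turn $j$ is a unitary $G_j^K$, acting on $AM$ for Alice or on $MB$ for Bob. Alice finally decides by measuring $A$. Put

$$\alpha=\frac1{10J},\qquad\delta=\frac1{20J^2},\qquad\gamma=\frac{\alpha\delta}{2\ell}.$$

Eve constructs substitutes $\bar G_1,\dots,\bar G_J$ for the turns, and shrinking sets $\mathcal C_j$ of candidate keys. Define four states after $j$ turns:

- $\psi_j^K$ arises when all turns are real;
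- $\phi_j$ arises when all turns are substitutes;
- $a_j^K$ arises when only Alice's turns are real;
- $b_j^K$ arises when only Bob's turns are real.

Eve maintains the following invariant. For each $K\in\mathcal C_j$ there are unitaries $U_j^K$ on $A$ and $V_j^K$ on $B$ such that

$$\|a_j^K-U_j^K\phi_j\|\le j\delta,\qquad\|b_j^K-V_j^K\phi_j\|\le j\delta. \tag{7}$$

Initially all keys are candidates, and both unitaries are the identity. We describe a turn $j$ of Alice. Bob's turns are symmetric.

*Narrowing the candidates.* By playing Bob's earlier substitutes against the real Alice, Eve obtains in one session the marginal $\rho^K$ of $a_j^K$ on $MB$. Measure the distance between two keys by the Bures distance $\sqrt{2-2F}$ between these marginals.

Eve partitions most of $\mathcal C_{j-1}$ by growing balls. She picks a remaining key. She takes the least $i\ge0$ such that the ball of radius $(i+1)\gamma$ around it contains at most $1+\alpha$ times as many remaining keys as the ball of radius $i\gamma$. The inner ball becomes a cluster, the shell is discarded, and she repeats.

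Since $(1+\alpha)^i\le2^\ell$, we have $i\le\ell/\alpha$. So clusters have diameter at most $\delta$. Different clusters are more than $\gamma$ apart, and at most a fraction $\alpha$ of the keys is discarded.

For keys in different clusters, $e$ copies of the marginals have fidelity at most $\exp(-e\gamma^2/2)$. For positive operators we have $F(\sum_iS_i,\sum_lT_l)\le\sum_{i,l}F(S_i,T_l)$, because the left side is the trace norm of the block matrix $[\sqrt{S_i}\sqrt{T_l}]$. Hence (F4) identifies the cluster of a uniformly random retained key with error at most $2^\ell\exp(-e\gamma^2/2)$.

A number of copies $e=O(\ell^2J^6(\ell+\log J))$ makes this error at most $\alpha$. Eve takes the identified cluster as $\mathcal C_j$. Over all turns she uses $Je=O(\ell^3J^8)$ sessions, and loses the true key with probability at most $2J\alpha=0.2$.

*Choosing the substitute.* Eve picks $K_*\in\mathcal C_j$ and sets $\bar G_j=G_j^{K_*}U_{j-1}^{K_*}$. By (7), $\|\phi_j-a_j^{K_*}\|\le(j-1)\delta$. By Uhlmann's theorem, each $K\in\mathcal C_j$ has a unitary $U_j^K$ with $\|a_j^K-U_j^Ka_j^{K_*}\|\le\delta$. This gives the first half of (7). The second half holds with $V_j^K=V_{j-1}^K$, since $\bar G_j$ does not act on $B$.

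*Impersonation.* Fix $K\in\mathcal C_J$, omit it from the notation, and let $d_j=\|\psi_j-U_jV_j\phi_j\|$. On a turn of Alice, $G_j$ commutes with $V_{j-1}=V_j$. Therefore

$$d_j\le d_{j-1}+\|G_jU_{j-1}\phi_{j-1}-a_j\|+\|a_j-U_j\phi_j\|\le d_{j-1}+(2j-1)\delta .$$

The same bound holds on Bob's turns. Thus $d_J\le J^2\delta$, and

$$\|\psi_J-V_Ja_J\|\le(J^2+J)\delta\le0.1 .$$

The unitary $V_J$ does not affect Alice's decision. So when Eve plays Bob's substitutes, Alice accepts with probability at least $0.8$. The overall success probability is at least $0.8\cdot0.8>0.6$. ∎

## VI. Application: multiple secrets sharing and key distribution

Theorem 2 gives a threshold scheme for multiple quantum secrets with a single distribution of shares. Each secret can have its own combiner and its own consenting group. Reconstructing some secrets does not endanger the others, and the combiner verifies his output without a second copy of the state.

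The handshake is also a QKD protocol that needs no authenticated channel. Its output can be used directly, or as the one-time authentication key of a longer conventional QKD run. With choice (ii), a fixed key of $O(\lambda^2)$ bits tolerates $2^{\Omega(\lambda)}$ failed runs. This achieves the reusability of [7] without the bound on Eve's memory. It also gives a positive answer, over quantum channels, to the question raised in [10].

There is no conflict with the impossibility of unconditionally secure password-based identification and key exchange [7,22,23]. Those results concern passwords that may have low entropy, whereas we need a uniformly random key. If our key were known to be one of two given values, Eve could tell which by querying Bob.

## VII. Conclusion

We have shown that short classical shares can be reused for quantum secret reconstruction with unconditional security, even when the adversary disrupts every session. Their length is logarithmic in the number of attacks, where earlier unconditional methods need linear length. Monogamy of entanglement protects a share when the two parties' labels agree, and the Zeno effect protects it when they differ.

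The result is theoretical. The analysis assumes noiseless devices and a control qubit that stays coherent over many rounds, and we report no experiment. The exact trade-off between share length and interaction also remains open. Our protocol makes their product nearly linear in $m$, while Theorem 3 shows only that it must be $m^{\Omega(1)}$ for stateless handshakes.
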